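\documentclass{article}

\usepackage{enumerate}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large Sharp stability theory for structured population models\\ with discrete and continuous states}
\author{Claude}
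\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cell differentiation is modelled by chains of compartments, by transport equations, and by the mixed models of [Gwiazda, Jamr\'oz, Marciniak-Czochra 2012]. We treat all three as one nonlinear equation for measures on a variable state space. We prove that the solution is unique and depends Lipschitz continuously on the initial measure and on the state space itself, with a constant independent of the number of discrete states. Growth, births, non-separable speeds and further structure variables are allowed. As functions of maturity, the rates and the feedback kernel need only have finite $q$-variation for some $q<2$. Thus they may jump, or be merely H\"older continuous with exponent above $1/2$. The threshold is exact: the estimate fails for $q=2$ and uniqueness fails for $q>2$. As consequences, compartment models converge to their continuum limit at the optimal rate $h^{1/2}$, and the stability problem left open in [Jamr\'oz 2014] has a positive answer.
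\end{abstract}

\section{Introduction}

Many tissues are renewed by cells which descend from stem cells and become gradually more specialized, at a pace regulated by signals from the population itself. It is often unknown whether this maturation runs through separate stages or along a continuum, see the discussions in \cite{Doumic,Bansaye}. Three kinds of models are therefore in use:
\begin{itemize}
\item compartment models, in which each stage is left at a certain rate \cite{AMC},
\item transport equations in a maturity variable $x$ \cite{Doumic},
\item models in which transport is interrupted by finitely many resting states \cite{GJM}.
\end{itemize}
In the last case, with resting states $x_0<\dots<x_N$ and signal $v(t)=\mu(t)(\{x_N\})$, the population $\mu(t)$ solves
\begin{align}
\partial_t\mu+\partial_x\big(g_1(v)\one_{x\neq x_i}\,\mu\big)&=p_1(v)p_2(x)\,\mu,\label{eq_MT1}\\
g_1(v)\frac{D\mu(t)}{D\mathcal L^1}(x_i^+)&=c_i(v)\,\mu(t)(\{x_i\}),\qquad i=0,\dots,N.\label{eq_MT2}
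\end{align}
Jamr\'oz \cite{Jamroz} observed that this system is unstable in the flat metric. He introduced the measure-transmission metric $\rho_{MT}$, whose test functions may jump to the right of each $x_i$, and proved stability in it when there is no growth term. He left the general case open. A second limitation appears when one wants to compare models of different kinds.

\begin{example}[Many discrete states]
Let $x_i=i/N$ and $c_i=N$ for $i<N$, so that a cell rests for a total time of order one. The distance $\rho_{MT}(\delta_{x_i},\delta_{x_{i+1}})$ equals $2$, although a cell passes from one state to the other in time of order $1/N$. The stability constant of \cite{Jamroz} also tends to infinity with $N$. Neither the metric nor the estimate survives the passage to a continuum.
\end{example}

This paper answers two questions. How much does the solution change when discrete stages are replaced by continuous ones? How irregular can the dependence on maturity be before the model loses its predictive value?

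We represent a discrete state by a gap in the maturity axis, so that a model is specified by its coefficients and a compact set $K\subset\R$. Our main result, Theorem \ref{Thm_main}, is the estimate
\begin{equation*}
\rho_F(\mu_0(t),\mu_1(t))\le C\big(\rho_F(\mu_0(0),\mu_1(0))+d(K_0,K_1)\big)
\end{equation*}
for solutions on two different sets $K_0,K_1$. Here $\rho_F$ is the flat metric, $d$ is the $\ell^2$ norm of the lengths of the gaps which the two sets do not share, and $C$ does not depend on the sets. The estimate holds whenever the speed of maturation is positive and the coefficients have finite $q$-variation in $x$ with $q<2$. Theorem \ref{Thm_sharp} shows that this range of $q$ and the order in $d$ are optimal.

The well-posedness theory in spaces of measures \cite{GLM,CCGU,Book} assumes coefficients which are Lipschitz in the state and Lipschitz in the measure for $\rho_F$. This excludes even the signal $v=\mu(\{x_N\})$. That theory does allow speeds of either sign and signals of infinite dimension, which we do not. Uniqueness is known to be delicate outside the Lipschitz class \cite{Thieme,DGT}. The continuum limit of compartment models with feedback was obtained along subsequences in \cite{Doumic}. Recently, \cite{Bansaye} derived it from a stochastic model and proved uniqueness of the limit, for Lipschitz rates and a speed whose derivative in $x$ is Lipschitz. Both arguments rest on compactness. The order $h^{1/2}$ is known for the upwind discretization of linear transport with a one-sided Lipschitz velocity \cite{DLV}, and we follow that work in reading the discretization error as a martingale.

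Several other ideas are borrowed. Bressan \cite{Bressan} showed that transversal crossing gives uniqueness for differential equations with bounded directional variation, which corresponds to $q=1$. Young integration \cite{Young} was applied to irregular differential equations in \cite{CG}. Our description of discrete states is a random time change, as in \cite[Chapter 6]{EK}. Our Gronwall argument advances by steps of fixed variation, like the steps of fixed mass in \cite{Jamroz}. What makes these tools work together is to measure the difference of two signals in the norm dual to $r$-variation, with $r>2$.

Section \ref{Sec_metrics} introduces the state spaces and the metrics, and Section \ref{Sec_frame} the model and the results. Stability is proved in Section \ref{Sec_proof} and optimality in Section \ref{Sec_sharp}. The Appendix contains the inequalities for functions of finite variation.

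\section{State spaces and metrics}
\label{Sec_metrics}

Fix a set $\Omega\subset\R$ which is a finite union of disjoint compact intervals $[\alpha_i,\beta_i]$, called \emph{segments}. A segment may be a single point. Different segments can represent different branches of a lineage.

\begin{definition}[State space]
A \emph{state space} is a set $K$ obtained from $\Omega$ by removing a finite family $\cG(K)$ of disjoint open intervals $I=(a,a^+)\subset\Omega$, called \emph{gaps}. The left endpoints $a$ of the gaps are the \emph{discrete states}, the points $\beta_i$ are the \emph{terminal states}, and the other points of $K$ are the \emph{continuous states}.
\end{definition}

Besides its maturity $x\in K$, a cell may carry traits $y\in\R^l$, where $l\ge0$. We write $\zeta=(x,y)$ and $\cS_K=K\times\R^l$. Put
\begin{equation*}
D_K\phi(x,y)=\begin{cases}
\partial_x\phi(x,y)&\text{if $x$ is a continuous state},\\[2pt]
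\dfrac{\phi(a^+,y)-\phi(a,y)}{a^+-a}&\text{if $x=a$ is a discrete state},\\[6pt]
0&\text{if $x$ is a terminal state}.
\end{cases}
\end{equation*}
Away from the terminal states this is Hilger's derivative on the set $K$ \cite{Hilger}. A cell governed by $gD_K$ crosses continuous states with speed $g$ and leaves a discrete state at rate $g/(a^+-a)$. Hence $K=\Omega$ gives a transport equation, a finite $K$ gives a compartment model, and the remaining choices give mixed models.

For a function $\phi$ on $\cS_K$, let $P_K\phi$ be its extension to $\Omega\times\R^l$ which is affine in $x$ across each gap. Note that $P_K$ is a Markov kernel from $\Omega\times\R^l$ to $\cS_K$.

Let $\|\phi\|_{BL}=\max(\sup|\phi|,\Lip(\phi))$. We denote by $\mathcal M(\cS_K)$ the finite nonnegative measures on $\cS_K$, and by $TV(\mu)$ the mass of $\mu$.

\begin{definition}[Flat metric and gap metric]
For finite measures on $\R^{1+l}$, and for state spaces, set
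\begin{equation*}
\rho_F(\mu_0,\mu_1)=\sup_{\|\phi\|_{BL}\le1}\int\phi\,d(\mu_1-\mu_0),\qquad
d(K_0,K_1)=\Big(\sum_{I\in\cG(K_0)\triangle\cG(K_1)}|I|^2\Big)^{1/2}.
\end{equation*}
\end{definition}

The function $d$ is a metric, being the Euclidean distance between the vectors $(|I|\one_{I\in\cG(K)})_I$. If all gaps of $K$ have length at most $h$, then $d(K,\Omega)\le(|\Omega|h)^{1/2}$.

The metric $\rho_{MT}$ of \cite{Jamroz} is defined like $\rho_F$, but its test functions are only required to be bounded by $1$ and $1$-Lipschitz on each of the intervals $(-\infty,x_0]$, $(x_{i-1},x_i]$, $(x_N,\infty)$. It becomes a flat metric when these intervals are moved apart.

\begin{proposition}\label{Prop_iota}
Let $\iota(x_0)=x_0$ and $\iota(x)=x+2i$ for $x\in(x_{i-1},x_i]$. For measures on $[x_0,x_N]$ we have $\rho_{MT}(\mu_0,\mu_1)=\rho_F(\iota_\#\mu_0,\iota_\#\mu_1)$.
\end{proposition}
\begin{proof}
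The images of the pieces are at distance at least $2$ from each other. So a function bounded by $1$ is $1$-Lipschitz on their union exactly when it is $1$-Lipschitz on each of them. It then extends to $\R$ with the same bounds.
\end{proof}

\section{General framework and main results}
\label{Sec_frame}

The population produces a signal $v\in\R^k$ through a kernel $\gamma$. The signal determines the speed of maturation $g$, the velocity $G\in\R^l$ of the traits, the net growth rate $p$, and birth rates $b_1,\dots,b_n$. The state of a cell born at rate $b_j$ is drawn from a Markov kernel $\Pi_j$ on $\Omega\times\R^l$, which may depend on the state of the mother. Births may go in either direction in $x$, so division, branching and dedifferentiation are included. Define
\begin{equation*}
L_K(v)\phi=g\,D_K\phi+G\cdot\nabla_y\phi+p\,\phi+\sum_{j=1}^nb_j\,\Pi_jP_K\phi ,
\end{equation*}
where $g,G,p,b_j$ are evaluated at $(v,y,x)$.

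By a \emph{coefficient} we mean one of $g,p,b_j$, or a component of $G$ or of $\gamma=\gamma(y,x)$. We regard a coefficient $z$ as a map $x\mapsto z(\cdot,\cdot,x)$ from $\R$ to the Banach space $\B$ of bounded Lipschitz functions of $(v,y)$, with norm $\|\cdot\|_{BL}$. Coefficients given only on $\Omega$ are continued by constants to the right of each terminal state and to the left of $\Omega$.

\begin{assumptions}\label{Ass}
There are $q\ge1$, $M\ge1$ and a nondecreasing right-continuous function $H:\R\to[0,M]$ such that:
\begin{enumerate}[(i)]
\item every coefficient $z$ satisfies $\|z(x)\|_\B\le M$ and
\begin{equation}\label{eq_control}
\|z(x')-z(x)\|_\B^q\le H(x')-H(x)\qquad\text{for }x<x',
\end{equation}
\item if $q>1$, then $\nabla_vz$ exists and is $M$-Lipschitz in $(v,y)$ for every coefficient $z$,
\item $g\ge1/M$ and $b_j\ge0$,
\item $\|\Pi_j\phi\|_{BL}\le M\|\phi\|_{BL}$ for all bounded Lipschitz $\phi$.
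\end{enumerate}
\end{assumptions}

A bounded nondecreasing right-continuous $H$ satisfying \eqref{eq_control} is called a \emph{control} of $z$. It exists exactly when $z$ is right-continuous and has finite $q$-variation. Coefficients of bounded variation have $q=1$, and $\alpha$-H\"older coefficients have $q=1/\alpha$.

\begin{definition}[Solution]\label{Def_sol}
A \emph{solution on $K$} is a function $\mu\in C([0,\infty),(\mathcal M(\cS_K),\rho_F))$ such that for all $t\ge0$ and all $\phi\in C^1_b(\R^{1+l})$
\begin{align}
\int\phi\,d\mu(t)&=\int\phi\,d\mu(0)+\int_0^t\!\!\int L_K(v(s))\phi\,d\mu(s)\,ds,\label{eq_weak}\\
v(t)&=\int\gamma\,d\mu(t).\label{eq_signal}
\end{align}
\end{definition}

The definition contains no selection criterion and asks for no regularity of $v$.

\begin{theorem}[Well-posedness and stability]\label{Thm_main}
Let Assumptions \ref{Ass} hold with $q<2$. For every state space $K$ and every $\mu(0)\in\mathcal M(\cS_K)$ there is exactly one solution. If $\mu_0,\mu_1$ are solutions on $K_0,K_1$ with signals $v_0,v_1$, then for $0\le t\le T$
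\begin{equation}\label{eq_main}
\rho_F(\mu_0(t),\mu_1(t))+\Big|\int_0^t(v_1-v_0)\,ds\Big|\le C\big(\rho_F(\mu_0(0),\mu_1(0))+d(K_0,K_1)\big).
\end{equation}
If $q=1$, the same bound holds for $\int_0^T|v_1-v_0|\,ds$. The constant $C$ depends only on $T,q,M,\Omega,k,l,n$ and an upper bound for the two initial masses.
\end{theorem}

\begin{theorem}[Optimality]\label{Thm_sharp}
Let $k=1$, $l=0$, $p=b_j=0$ and $\Omega=[0,4]$. There is a smooth speed $g$, bounded with all its derivatives and bounded away from zero, for which the following hold on $K=\Omega$.
\begin{enumerate}[i)]
\item For some $\gamma$ which is H\"older continuous with every exponent below $1/2$, there are two different solutions with $\mu(0)=\delta_0+\delta_2$. So uniqueness fails for every $q>2$.
\item There is a sequence of Lipschitz kernels $\gamma$, bounded in $C^{1/2}$, along which the best constant in \eqref{eq_main}, for $T=1$ and initial masses $2$, tends to infinity. So \eqref{eq_main} fails for $q=2$.
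\end{enumerate}
Moreover, $d$ cannot be replaced in \eqref{eq_main} by a quantity which is $o(d)$, even for $g\equiv1$.
\end{theorem}

We give two applications of Theorem \ref{Thm_main}.

\begin{corollary}[Continuum limit]\label{Cor_limit}
Let Assumptions \ref{Ass} hold with $q<2$, and let $\mu$ be a solution on $K$. Let $K_h\subset K$ be obtained by adding gaps of length at most $h\le1$, and let $\mu_h$ be the solution on $K_h$ with $\mu_h(0)=P_{K_h}^*\mu(0)$. Then
$$\sup_{t\le T}\rho_F(\mu_h(t),\mu(t))\le Ch^{1/2}.$$
\end{corollary}
\begin{proof}
We have $\rho_F(\mu_h(0),\mu(0))\le h\,TV(\mu(0))$ and $d(K_h,K)\le(|\Omega|h)^{1/2}$.
\end{proof}

If $l=0$ and $K_h$ is finite, then $\mu_h$ solves a system of ordinary differential equations. Corollary \ref{Cor_limit} is then both a rate for the limit of compartment models and an error bound for a semi-discrete numerical scheme. The model of \cite{Doumic}, with rates satisfying Assumptions \ref{Ass}, is the case of two segments. One is a point, for the stem cells. The other is an interval whose terminal state holds the mature cells.

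\begin{corollary}[Measure-transmission model with growth]\label{Cor_MT}
Let $g_1>0$, $p_1$ and $c_i\ge0$ be bounded and Lipschitz, with $c_N=0$. Let $p_2$ be bounded, zero outside $[x_0,x_N]$ and Lipschitz on each $(x_{i-1},x_i)$. Then any two measure-transmission solutions of \eqref{eq_MT1}--\eqref{eq_MT2}, in the sense of \cite{GJM,Jamroz}, satisfy
$$\sup_{t\le T}\rho_{MT}(\mu_0(t),\mu_1(t))\le C\rho_{MT}(\mu_0(0),\mu_1(0)),$$
where $C$ depends only on $T$, the model and a bound for the initial masses.
\end{corollary}

This answers the question in \cite{Jamroz}. The proof is given in Section \ref{Sec_nonlinear}.

\section{Proof of the stability theorem}
\label{Sec_proof}

Fix $T>0$. For a given Borel function $v$ on $[0,T]$, we call \eqref{eq_weak} the \emph{linear problem with input $v$}, and we call $\hat v(t)=\int\gamma\,d\mu(t)$ its \emph{output}. The proof has five steps.
\begin{enumerate}
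\item Every output has bounded $q$-variation, whatever the input.
\item Two single cells are compared path by path.
\item Solutions of the linear problem are superpositions of such paths.
\item Two linear problems are compared (Linear Estimate).
\item The input is set equal to the output (Nonlinear Estimate).
\end{enumerate}

For a function $f$ on an interval, with values in a normed space, put
$$[f]_r=\sup_{t_0<t_1<\dots}\Big(\sum_i|f(t_{i+1})-f(t_i)|^r\Big)^{1/r},\qquad\|f\|_{V^r}=\sup|f|+[f]_r .$$
We let $V^\infty$ be the bounded Borel functions with the supremum norm. If $q=1$, take $r=\infty$. If $1<q<2$, fix $r$ with
$$r>2,\qquad\frac1q+\frac1r>1 .$$
For an integrable scalar or vector function $\omega$ define
\begin{equation*}
\|\omega\|_{*(s,t)}=\sup\Big\{\int_s^tf\cdot\omega\,d\tau:\ \|f\|_{V^r[s,t]}\le1\Big\}.
\end{equation*}
For $r=\infty$ this is the $L^1$ norm. The elementary properties of these norms are listed in the Appendix. Given two inputs $v_0,v_1$, we write
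$$N(t)=\|v_1-v_0\|_{*(0,t)} .$$
Constants $C$ depend only on the quantities named in Theorem \ref{Thm_main}.

\subsection{A priori estimate}

\begin{lemma}\label{Lem_apriori}
Let $\mu$ solve the linear problem on $K$ with any Borel input. Then $TV(\mu(t))\le C$ on $[0,T]$, and $\|\hat v\|_{V^q[0,T]}\le R$. The constants $C$ and $R$ depend neither on the input nor on $K$.
\end{lemma}
\begin{proof}
The mass bound follows from \eqref{eq_weak} with $\phi=1$. Fix $s<t$ and put $\Lambda(\phi)=\int\phi\,d(\mu(t)-\mu(s))$. If $\phi\in C_b^1$ is nondecreasing in $x$, then $D_K\phi\ge0$, and so
\begin{equation}\label{eq_mono}
\Lambda(\phi)\ge-C_0(t-s)\big(\sup|\phi|+\Lip_y(\phi)\big).
\end{equation}
Mollifying, in $x$ from the right, extends \eqref{eq_mono} to all bounded $\phi$ which are Lipschitz in $y$, and nondecreasing and right-continuous in $x$. In particular, the bounded function $W(\tau)=\int H\,d\mu(\tau)+(C_0M+1)\tau$ satisfies $\lambda:=W(t)-W(s)\ge t-s$.

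Consider one component of $\gamma$, and define
$$L=\lambda^{1/q-1},\qquad\gamma_\lambda(y,x)=\inf_{x'}\big\{\gamma(y,x')+L|H(x)-H(x')|\big\}.$$
Since $\delta^{1/q}\le L\delta+\lambda^{1/q}$ for all $\delta\ge0$, we have $0\le\gamma-\gamma_\lambda\le\lambda^{1/q}$. Inequality \eqref{eq_mono} applies to both functions $LH\pm\gamma_\lambda$, and gives
$$|\Lambda(\gamma_\lambda)|\le L\Lambda(H)+C(1+L)(t-s)\le C\lambda^{1/q}.$$
Hence $|\hat v(t)-\hat v(s)|^q\le C(W(t)-W(s))$. Summing over a partition proves the claim.
\end{proof}

From now on all inputs satisfy $\|v\|_{V^q[0,T]}\le R$, and are continued by constants outside $[0,T]$.

\subsection{Comparison of two cells}

A \emph{track} in the segment $[\alpha,\beta]$ is a nondecreasing right-continuous function $A:\R\to[0,\infty]$ which vanishes on $(-\infty,\alpha)$, is finite on $[\alpha,\beta)$ and is infinite on $[\beta,\infty)$. We think of $A(x)$ as the distance a cell must cover to get past $x$. After covering the distance $s\ge0$, the cell has maturity
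$$\xi(s)=\inf\{x:A(x)>s\}.$$
The function $\xi$ is nondecreasing and right-continuous.

A \emph{cell} on this track, with input $v$, starting at time $u\in[0,T]$ with trait $y$, is a Lipschitz solution on $[u,\infty)$ of
\begin{equation}\label{eq_cell}
S'=g(V,X),\qquad Y'=G(V,X),\qquad S(u)=0,\quad Y(u)=y,
\end{equation}
where $X=\xi(S)$ and $V=(v,Y)$. Its state and its weight are
$$Z=(X,Y),\qquad w(t)=\exp\int_u^tp(V,X)\,d\tau .$$
Since $X$ is monotone and $Y$ is Lipschitz, $\|z(V,X)\|_{V^q[u,T]}\le C$ for every coefficient $z$. This applies in particular to $S'$.

\begin{lemma}\label{Lem_two}
Consider two cells, indexed by $i=0,1$, which start at the same time $u$ on tracks $A_i$ in the same segment, with inputs $v_i$ and traits $y_i$. Put
$$\Delta=\|A_1-A_0\|_{V^r[\alpha,\beta)}+|y_1-y_0|.$$
Then for $u\le s\le t\le T$ and every coefficient $z$,
\begin{align}
|S_1(t)-S_0(t)|+|Y_1(t)-Y_0(t)|+|w_1(t)-w_0(t)|&\le C(\Delta+N(t)),\label{eq_two1}\\
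\|w_1z(V_1,X_1)-w_0z(V_0,X_0)\|_{*(s,t)}&\le C(\Delta+N(t)),\label{eq_two2}\\
\|w_1\gamma(Y_1,X_1)-w_0\gamma(Y_0,X_0)\|_{*(s,t)}&\le C\Delta+C(W(t)-W(s))^{1/2}N(t).\label{eq_two3}
\end{align}
Here $W:[0,T]\to[0,T+M]$ is the nondecreasing function
$$W(t)=t+\int_0^1H\big(\xi_0((1-\theta)S_0(t)+\theta S_1(t))\big)\,d\theta,$$
with $S_i(t)=0$ for $t<u$.
\end{lemma}
\begin{proof}
Write $z(V_1,X_1)-z(V_0,X_0)=J_1+J_2+J_3+J_4$, where
\begin{align*}
J_1&=z(v_1,Y_1,X_1)-z(v_0,Y_1,X_1),&J_2&=z(v_0,Y_1,X_1)-z(v_0,Y_0,X_1),\\
J_3&=z(V_0,\xi_1(S_1))-z(V_0,\xi_0(S_1)),&J_4&=z(V_0,\xi_0(S_1))-z(V_0,\xi_0(S_0)).
\end{align*}
Let $\sigma=(S_1-S_0,Y_1-Y_0)$, and let $\|f\|_{V^r[s,t]}\le1$.

If $q=1$, then $|J_1|\le M|v_1-v_0|$. If $q>1$, then $J_1=\kappa\cdot(v_1-v_0)$ with
$$\kappa=\int_0^1\nabla_vz\big((1-\theta)v_0+\theta v_1,Y_1,X_1\big)\,d\theta,$$
and $\|\kappa\|_{V^q}\le C$ by Assumptions \ref{Ass}(i),(ii). In both cases $\|J_1\|_{*(s,t)}\le C\|v_1-v_0\|_{*(s,t)}$. Clearly $\|J_2\|_{*(s,t)}\le M(t-s)\sup_{[u,t]}|\sigma|$.

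For the other two terms, let $\delta_V\in\B^*$ be evaluation at $V$. The map $V\mapsto\delta_V$ is bounded and Lipschitz, so $F=f\delta_{V_0}$ satisfies $\|F\|_{V^r}\le C$.

In $\int_s^tfJ_3\,d\tau$ we take $S_1(\tau)$ as the new variable. This replaces $F$ by $(F/S_1')\circ S_1^{-1}$, continued by zero, whose $V^r$ norm is again at most $C$. Proposition \ref{Prop_track} gives $\|J_3\|_{*(s,t)}\le C\Delta$.

To $J_4$ we apply Proposition \ref{Prop_shift} with $h=z\circ\xi_0$, which has the control $H\circ\xi_0$. As $H$ is bounded and $1/q>1/2$, the exponent $1/q$ there may be replaced by $1/2$. Altogether,
\begin{equation}\label{eq_master}
\|z(V_1,X_1)-z(V_0,X_0)\|_{*(s,t)}\le C\Big(\|v_1-v_0\|_{*(s,t)}+\Delta+(W(t)-W(s))^{1/2}\|\sigma\|_{V^r[u,t]}\Big).
\end{equation}
The first term on the right is absent if $z$ does not depend on $v$.

Apply \eqref{eq_master} to $g$ and to the components of $G$, and use Proposition \ref{Prop_prim}. For $u\le s\le t\le t_1$ we obtain
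$$\|\sigma'\|_{*(s,t)}\le C(\Delta+N(t_1))+C(W(t)-W(s))^{1/2}\|\sigma'\|_{*(u,t)}.$$
Propositions \ref{Prop_gron} and \ref{Prop_prim} now give $\|\sigma\|_{V^r[u,t_1]}\le C(\Delta+N(t_1))$. We insert this bound in \eqref{eq_master}. The choice $z=p$, tested with $f=\pm1$, bounds $\log w_1-\log w_0$ and completes \eqref{eq_two1}. Finally,
$$w_1z(V_1,X_1)-w_0z(V_0,X_0)=(w_1-w_0)z(V_1,X_1)+w_0\big(z(V_1,X_1)-z(V_0,X_0)\big).$$
The first term has $L^1(s,t)$ norm at most $C(t-s)(\Delta+N(t))$. The second is bounded by \eqref{eq_master}, because $\|w_0\|_{V^r}\le C$. This proves \eqref{eq_two2} and \eqref{eq_two3}.
\end{proof}

\begin{lemma}
Problem \eqref{eq_cell} has exactly one solution.
\end{lemma}
\begin{proof}
Uniqueness follows from \eqref{eq_two1}, in which $T$ can be enlarged. For existence, mollify $v$ to $v^\eps$ and use the distance $s$ as the independent variable:
$$\frac{d}{ds}(t,Y)=\frac{(1,G)}{g}\big(v^\eps(t),Y,\xi(s)\big),\qquad(t,Y)(0)=(u,y).$$
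The right-hand side is bounded, Lipschitz in $(t,Y)$ and measurable in $s$. The solutions are uniformly Lipschitz, with $dt/ds\ge1/M$, so a subsequence converges locally uniformly. The limit $t(s)$ is strictly increasing and $v$ has at most countably many discontinuities. Hence the right-hand sides converge for almost every $s$. Inverting $t(s)$ gives the solution.
\end{proof}

By uniqueness the whole family of approximations converges. The cell therefore depends measurably on its data.

\subsection{Superposition principle}

Attach to the gaps $I=(a,a^+)$ independent exponential random variables $e_I$ of mean one. A gap which belongs to two state spaces receives the same variable in both. Define
$$\lambda_K=\mathcal L^1|_K+\sum_{I\in\cG(K)}|I|\,e_I\,\delta_a+\infty\cdot\sum_i\delta_{\beta_i}.$$
The \emph{cell on $K$ starting from $(u,\zeta)$}, where $\zeta=(x,y)\in\cS_K$, is the cell on the random track $A(x')=\lambda_K([x,x'])$. Put
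$$Q_{u,t}\phi(\zeta)=\E\big[w(t)\phi(Z(t))\big].$$
For $\psi\in C^1_b$ we have
\begin{equation}\label{eq_dynkin}
\E\big[w(t)\psi(t,Z(t))\big]=\psi(u,\zeta)+\E\int_u^tw\,\big(\partial_\tau\psi+gD_K\psi+G\cdot\nabla_y\psi+p\psi\big)(\tau,Z(\tau))\,d\tau .
\end{equation}
Indeed, between its finitely many jumps $X$ moves with speed $g$ through continuous states and rests elsewhere, so the chain rule applies there. Given the variables of the earlier gaps, the time of arrival at a discrete state $a$ is known, and so are $Y$ and $w$ during the stay. The stay ends when the integral of $g$ over it reaches $|I|e_I$, that is, with hazard rate $g/|I|$. The expected contribution of the jump is thus the expected integral of $wgD_K\psi$ over the stay.

The weight does not affect the motion, so \eqref{eq_dynkin} also holds with $p=0$ and $w=1$. Taking $\psi=x$ on $K$ gives
\begin{equation}\label{eq_speed}
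\E[X(t')-X(t)]\le M(t'-t)\qquad\text{for }u\le t\le t'<\infty.
\end{equation}

We compare two cells with the same starting time $u$ and inputs $v_0,v_1$ in two situations.
\begin{enumerate}[(A)]
\item Both cells are on $K$ and start from points $\zeta_i=(x_i,y_i)$ of one segment, with $x_1\le x_0$. We put $\eta=|\zeta_1-\zeta_0|$.
\item Cell $1$ is on $K$, cell $0$ is on $K_*$, where $\cG(K_*)\subset\cG(K)$, and both start from the same point of $\cS_K$, so that $x_1=x_0$. We put $\eta=d(K,K_*)$.
\end{enumerate}

\begin{lemma}\label{Lem_coupling}
In both situations $\E\Delta\le C\eta$, and for $u\le t\le T$
\begin{equation}\label{eq_coupling}
\E|Z_1(t)-Z_0(t)|+\E|w_1(t)-w_0(t)|\le C(\eta+N(t)).
\end{equation}
\end{lemma}
\begin{proof}
In case (A), the function $A_1-A_0$ is nondecreasing and lies between $0$ and $\lambda_K([x_1,x_0))$. The last quantity has mean $x_0-x_1$.

In case (B), for $x<\beta$,
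$$A_1(x)-A_0(x)=\sum_I|I|(e_I-1)\one_{x\ge a}+\sum_I(a^+-x)\one_{a\le x<a^+},$$
where the sums run over the gaps $I=(a,a^+)\in\cG(K)\setminus\cG(K_*)$ with $x_0\le a<\beta$. The first sum is a martingale in $x$ with variance at most $\eta^2$. By \eqref{eq_lepingle} its $V^r$ norm has mean at most $C\eta$. The second sum consists of teeth of height $|I|$ with disjoint supports, so its $V^2$ norm is at most $C\eta$.

In view of \eqref{eq_two1}, it remains to estimate $X_1-X_0$. From $|A_1-A_0|\le\Delta$ on $[\alpha,\beta)$ we get $\xi_1(s)\le\xi_0(s+\Delta)$ and $\xi_0(s)\le\xi_1(s+\Delta)$. Let $\Sigma=C'(\Delta+N(t))$ with $C'$ large. Since $S_0'\ge1/M$, estimate \eqref{eq_two1} gives
$$X_0(\max(t-\Sigma,u))-|x_1-x_0|\le X_1(t)\le X_0(t+\Sigma).$$
The value $X_0(t)$ lies between the same bounds. In both situations $\Delta$ is a function of variables $e_I$ which do not enter the track $A_0$. So $\Sigma$ is independent of $X_0$, and \eqref{eq_speed} yields
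$$\E|X_1(t)-X_0(t)|\le|x_1-x_0|+2M\,\E\Sigma.\qedhere$$
\end{proof}

Case (A) with $v_0=v_1$, together with the positive distance between segments, shows that
\begin{equation}\label{eq_QLip}
\|Q_{u,t}\phi\|_{BL(\cS_K)}\le C\|\phi\|_{BL(\cS_K)}.
\end{equation}

\begin{proposition}[Superposition principle]\label{Prop_super}
For every $\mu(0)\in\mathcal M(\cS_K)$ the linear problem has exactly one solution. For all bounded Borel $\phi$ it satisfies
\begin{equation}\label{eq_super}
\int\phi\,d\mu(t)=\int_{[0,t]\times\cS_K}Q_{u,t}\phi(\zeta)\,dm(u,\zeta),
\end{equation}
where $m$ is the measure on $[0,T]\times\cS_K$ given by
\begin{equation}\label{eq_m}
\int\chi\,dm=\int\chi(0,\cdot)\,d\mu(0)+\sum_j\int_0^T\!\!\int b_j(v(u),\cdot)\,\Pi_jP_K\chi(u,\cdot)\,d\mu(u)\,du .
\end{equation}
\end{proposition}
\begin{proof}
Equations \eqref{eq_super}--\eqref{eq_m} form a Volterra equation with a bounded positive kernel. It has exactly one solution of bounded mass, given by the Neumann series. This solution is nonnegative, and it satisfies \eqref{eq_weak} by \eqref{eq_dynkin} and Fubini's theorem. It is Lipschitz in time for $\rho_F$, since $|L_K(v)\phi|\le C\|\phi\|_{BL}$.

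Conversely, let $\mu$ solve the linear problem. Define $m$ by \eqref{eq_m}, and let $\nu(t)$ be the difference between $\mu(t)$ and the measure on the right of \eqref{eq_super}. Then $\nu(0)=0$, and $\nu$ satisfies \eqref{eq_weak} with the operator $\mathcal A=gD_K+G\cdot\nabla_y+p$. Smooth compactly supported test functions may depend on time, by approximation with sums of products. We show that $\nu=0$.

Mollify $v$ in time, and mollify $g,G,p$ in all variables, in $x$ from the right. This preserves Assumptions \ref{Ass} and the bound $R$. The coefficients of the resulting operator $\mathcal A^\eps$ converge boundedly to those of $\mathcal A$ at every $(t,\zeta)$ for which $v$ is continuous at $t$. Given $F\in C_c^\infty((0,T)\times\R^{1+l})$, solve
$$\partial_t\psi^\eps+\mathcal A^\eps\psi^\eps=-F\quad\text{on }[0,T]\times\cS_K,\qquad\psi^\eps(T)=0,$$
going through $K$ from right to left. At a terminal or discrete state this is a linear transport equation in $y$ with a known source. On an interval of continuous states it is a transport equation with known values at the right endpoint, which the characteristics meet transversally. All data vanish near $t=T$. Hence $\psi^\eps$ is smooth up to the boundary over each component of $K$ and has compact support, so it extends to a test function.

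By \eqref{eq_dynkin}, $\psi^\eps(u)=\int_u^TQ^\eps_{u,\tau}F(\tau)\,d\tau$. By \eqref{eq_QLip}, the functions $\psi^\eps$, $D_K\psi^\eps$ and $\nabla_y\psi^\eps$ are therefore bounded uniformly in $\eps$. Dominated convergence gives
$$\int_0^T\!\!\int F\,d\nu(t)\,dt=\int_0^T\!\!\int(\mathcal A-\mathcal A^\eps)\psi^\eps\,d\nu(t)\,dt\longrightarrow0 .$$
As $\nu$ is continuous in time, it vanishes.
\end{proof}

Uniqueness with $b_j=0$ and initial time $u'$, and formula \eqref{eq_dynkin}, give for $u\le u'\le t$
\begin{equation}\label{eq_markov}
Q_{u,t}=Q_{u,u'}Q_{u',t},\qquad|Q_{u,u'}\phi-\phi|\le C(u'-u)\|\phi\|_{BL}.
\end{equation}

\subsection{Linear estimate}

\begin{proposition}[Linear Estimate]\label{Prop_linear}
Let $\mu_i$ solve the linear problem on $K_i$ with input $v_i$ and output $\hat v_i$, for $i=0,1$. Put $\eps=\rho_F(\mu_0(0),\mu_1(0))+d(K_0,K_1)$. There is a nondecreasing $\overline W:[0,T]\to[0,C]$ such that for $0\le s\le t\le T$
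\begin{align}
\rho_F(\mu_0(t),\mu_1(t))&\le C(\eps+N(t)),\label{eq_lin1}\\
\|\hat v_1-\hat v_0\|_{*(s,t)}&\le C\Big(\eps+\int_0^tN\,d\tau\Big)+\big(\overline W(t)-\overline W(s)\big)^{1/2}N(t).\label{eq_lin2}
\end{align}
\end{proposition}

We prepare the proof by solving an adjoint problem. Fix $s\le t$. By \eqref{eq_super}, each of the following two functionals equals $\int\Phi\,dm$, the integral being taken over $[0,t]\times\cS_K$:
\begin{align*}
\text{(I)}\quad&O(\mu)=\int\phi\,d\mu(t),&&\Phi(u,\cdot)=Q_{u,t}\phi,&&\|\phi\|_{BL}\le1,\\
\text{(II)}\quad&O(\mu)=\int_s^tf\cdot\hat v\,d\tau,&&\Phi(u,\cdot)=\int_{\max(s,u)}^tf(\tau)\cdot Q_{u,\tau}\gamma\,d\tau,&&\|f\|_{V^r[s,t]}\le1.
\end{align*}
For bounded Borel $\chi$ on $[0,t]\times\cS_K$ put
$$\cT\chi(u,\cdot)=\sum_j\int_u^tQ_{u,\tau}\big[b_j(v(\tau),\cdot)\,\Pi_jP_K\chi(\tau,\cdot)\big]\,d\tau .$$
Then \eqref{eq_super} and \eqref{eq_m} give
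\begin{equation}\label{eq_adjoint}
\int\chi(0,\cdot)\,d\mu(0)=\int(\chi-\cT\chi)\,dm .
\end{equation}

Let $\ell_\chi(u)$ denote the $BL$ norm of $\chi$, in time and state jointly, restricted to times in $[u,t]$. If $\chi$ is bounded and Lipschitz on $[0,t]\times\Omega\times\R^l$, then two cells in situation (A) or (B) satisfy
\begin{multline}\label{eq_birth}
\Big|\E\int_u^t\big[w_1b_j(V_1,X_1)\chi(\tau,Z_1)-w_0b_j(V_0,X_0)\chi(\tau,Z_0)\big]d\tau\Big|\\
\le C\big(\ell_\chi(u)\sup|\chi|\big)^{1/2}(\eta+N(t))+C\int_u^t\ell_\chi(\tau)(\eta+N(\tau))\,d\tau .
\end{multline}
Indeed, by \eqref{eq_coupling}, replacing $\chi(\tau,Z_1)$ by $\chi(\tau,Z_0)$ costs the second term. The path $Z_0$ has length at most $C$, so $\tau\mapsto\chi(\tau,Z_0(\tau))$ has total variation at most $C\ell_\chi(u)$. By \eqref{eq_interp} its $V^r$ norm is at most $C(\ell_\chi(u)\sup|\chi|)^{1/2}$. We use it as a test function in the pathwise estimate \eqref{eq_two2} and take expectations, which gives the first term.

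\begin{lemma}\label{Lem_Psi}
The function $\Psi=\sum_{i\ge0}\cT^i\Phi$ satisfies $\Psi=\Phi+\cT\Psi$ and $\ell_\Psi(0)\le C$. In case {\rm(II)}, also $\sup|\Psi|\le C(t-s)$.
\end{lemma}
\begin{proof}
We have $\sup|\cT^i\Phi|\le(C^i/i!)\sup|\Phi|$. This gives uniform convergence and the last assertion.

Next, $\|\Phi(u,\cdot)\|_{BL}\le C$. In case (I) this is \eqref{eq_QLip}, and in case (II) it follows from \eqref{eq_two2} and Lemma \ref{Lem_coupling} in situation (A). By \eqref{eq_markov}, $\Phi(u)-Q_{u,u'}\Phi(u')$ is bounded by $C(u'-u)$, and so is $\Phi(u)-\Phi(u')$. Thus $\ell_\Phi(0)\le C$.

The operator $\Pi_jP_K$ is Markov and is bounded on $BL$ uniformly in $K$. So \eqref{eq_birth} in situation (A), with $N=0$, bounds the Lipschitz constant of $\cT\chi(u,\cdot)$. The dependence on $u$ is treated with \eqref{eq_markov} as above. The result is
$$\ell_{\cT\chi}(u)\le C\big(\ell_\chi(u)\sup|\chi|\big)^{1/2}+C\int_u^t\ell_\chi\,d\tau\le\tfrac14\ell_\chi(u)+C_1\sup|\chi|+C_1\int_u^t\ell_\chi\,d\tau .$$
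In the norm $|\chi|_\circ=\sup_ue^{-4C_1(t-u)}\ell_\chi(u)$ this gives $|\cT\chi|_\circ\le\frac12|\chi|_\circ+C_1\sup|\chi|$. Taking $\chi=\cT^i\Phi$ and summing, we obtain $\sum_i|\cT^i\Phi|_\circ\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_linear}]
Let $K_*$ be the state space with $\cG(K_*)=\cG(K_0)\cap\cG(K_1)$. It contains $K_0$ and $K_1$, and $d(K_i,K_*)\le\eps$. Let $\Phi_i,\cT_i,m_i$ belong to $(K_i,v_i)$, and let $\Phi_*,\cT_*,\Psi$ belong to $(K_*,v_0)$. Applying \eqref{eq_adjoint} on $K_i$ to $\chi=\Psi=\Phi_*+\cT_*\Psi$ gives
\begin{equation}\label{eq_identity}
O(\mu_i)=\int\Psi(0,\cdot)\,d\mu_i(0)+\int\big[(\Phi_i-\Phi_*)+(\cT_i-\cT_*)\Psi\big]\,dm_i .
\end{equation}
By Lemma \ref{Lem_Psi}, the first terms for $i=0$ and $i=1$ differ by at most $C\eps$. The integrand in the second term compares two cells in situation (B). We estimate it for $i=1$. For $i=0$ the same bounds hold with $N=0$.

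The functions $P_{K_1}\Psi$ and $P_{K_*}\Psi$ differ only over the gaps in $\cG(K_1)\setminus\cG(K_*)$. These have length at most $\eps$, so the difference is at most $C\eps$. Hence \eqref{eq_birth}, with $\chi=\Pi_jP_{K_*}\Psi$, gives
$$|(\cT_1-\cT_*)\Psi|\le C\eps+C(\sup|\Psi|)^{1/2}N(t)+C\int_0^tN\,d\tau .$$

In case (I), \eqref{eq_coupling} gives $|\Phi_1-\Phi_*|\le C(\eps+N(t))$. Since $TV(m_i)\le C$ and $N(\tau)\le3N(t)$ for $\tau\le t$, estimate \eqref{eq_lin1} follows.

In case (II) we have $\sup|\Psi|\le C(t-s)$, and \eqref{eq_two3} gives
$$|\Phi_1-\Phi_*|(u,\zeta)\le C\eps+C\,N(t)\,\E\big[(W_{u,\zeta}(t)-W_{u,\zeta}(s))^{1/2}\big].$$
Here $W_{u,\zeta}$ is the function from Lemma \ref{Lem_two} for the two cells starting from $(u,\zeta)$. It does not depend on the choice of $s,t,f$. We integrate against $m_1$ and use the Cauchy--Schwarz inequality. This proves \eqref{eq_lin2} with
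$$\overline W(\tau)=C\Big(\tau+\int_{[0,T]\times\cS_{K_1}}\E\,W_{u,\zeta}(\tau)\,dm_1(u,\zeta)\Big).\qedhere$$
\end{proof}

\subsection{Nonlinear estimate}
\label{Sec_nonlinear}

\begin{proof}[Proof of Theorem \ref{Thm_main}]
Let $\mu_0,\mu_1$ be solutions. By Lemma \ref{Lem_apriori} their signals are admissible inputs, and $\hat v_i=v_i$. We apply Proposition \ref{Prop_gron} to \eqref{eq_lin2} on an interval $[0,t_1]$ and obtain
$$N(t_1)\le C\Big(\eps+\int_0^{t_1}N\,d\tau\Big),\qquad t_1\le T.$$
The classical Gronwall lemma gives $N\le C\eps$ on $[0,T]$. Together with \eqref{eq_lin1} this proves \eqref{eq_main}, the $L^1$ bound for $q=1$, and uniqueness.

For existence, let $\mathcal C\subset L^1(0,T;\R^k)$ consist of the functions which have a representative with $\|v\|_{V^q}\le R$. This set is convex, and it is compact by Helly's selection theorem for $q$-variation. By Proposition \ref{Prop_super} and Lemma \ref{Lem_apriori}, the map $v\mapsto\hat v$ sends $\mathcal C$ into itself.

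If $v_j\to v$ in $\mathcal C$, then \eqref{eq_lin2} shows that the primitives of $\hat v_j$ converge to the primitive of $\hat v$. By compactness, $\hat v_j\to\hat v$ in $L^1$. Schauder's theorem gives a fixed point, that is, a solution on $[0,T]$. By uniqueness the solutions for different $T$ fit together.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor_MT}]
Take $l=0$ and $q=1$, and let $K=\Omega$ be the closure of $\iota([x_0,x_N])$. Its segments are $[\alpha_i,\beta_i]$, $i=0,\dots,N$, with $\beta_i=\iota(x_i)$. Let $g=g_1(v)$ and $\gamma=\one_{\{\beta_N\}}$. For $i<N$ let $b_i=c_i(v)\one_{\{\beta_i\}}$ and $\Pi_i\phi=\phi(\alpha_{i+1})$. As growth rate take $p_1\cdot(p_2\circ\iota^{-1})-\sum_ib_i$, defined by right limits at $\alpha_1,\dots,\alpha_N$. The mass is bounded on $[0,T]$ independently of $g_1$, so we may change $g_1$ outside a compact set to make it uniformly positive. Then Assumptions \ref{Ass} hold.

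By \eqref{eq_super}, the solution with datum $\iota_\#\mu(0)$ has no mass at $\alpha_1,\dots,\alpha_N$. It therefore has the form $\iota_\#\mu(t)$. We check that $\mu$ has the properties which define a measure-transmission solution.
\begin{itemize}
\item It is continuous for $\rho_{MT}$, by Proposition \ref{Prop_iota}.
\item It solves \eqref{eq_MT1} in distributions. Indeed, a test function on the original line takes equal values at $\beta_i$ and $\alpha_{i+1}$, so the terms with $b_i$ cancel.
\item The functions $t\mapsto\mu(t)(\{x_i\})$ have bounded variation, by the proof of Lemma \ref{Lem_apriori}. They are right-continuous, by \eqref{eq_super}.
\item At points $x\in(x_i,x_{i+1})$ with $x-x_i<\int_0^tg_1(v)\,d\tau$, only cells born at $\alpha_{i+1}$ are present. There $\mu(t)$ has the density $w\,c_i(v(u))\,\mu(u)(\{x_i\})/g_1(v(u))$, where $\int_u^tg_1(v)\,d\tau=x-x_i$. As $x\downarrow x_i$ we have $u\uparrow t$ and $w\to1$. So \eqref{eq_MT2} holds for all but countably many $t$. For $i=N$ both sides vanish.
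\end{itemize}
Such solutions are unique \cite{GJM}. The claim now follows from \eqref{eq_main} and Proposition \ref{Prop_iota}.
\end{proof}

\section{Proof of optimality}
\label{Sec_sharp}

Both counterexamples in Theorem \ref{Thm_sharp} consist of two atoms. The first moves with unit speed and acts as a clock. The second responds to the signal.

Choose a smooth $g$, bounded with all derivatives and uniformly positive, such that $g=1$ for $x\le1$, and $g=(1+v^2)^{-1}$ for $x\ge2$, $|v|\le3$. Given continuous functions $U,B:[0,1]\to[-1,1]$, put
$$\vartheta(s)=2+\int_0^s\frac{d\tau}{1+B(\tau)^2},\qquad\gamma(s)=U(s),\qquad\gamma(\vartheta(s))=B(s)-U(s)\qquad(0\le s\le1).$$
Let $\gamma$ be affine on $[1,2]$ and constant on each side of $[0,\vartheta(1)]$. Since $\frac12\le\vartheta'\le1$, the H\"older norms of $\gamma$ are bounded by a multiple of those of $U$ and $B$. Consider the scalar equation
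\begin{equation}\label{eq_delay}
e'(s)=\frac{2B(s)D+D^2}{1+B(s)^2},\qquad D=U(s+e(s))-U(s),\qquad e(0)=\eta\ge0 .
\end{equation}
For a solution $e$, the function $t(s)=s+e(s)-\eta$ has derivative $(1+(B+D)^2)/(1+B^2)>0$. Define $X_1(t)=t+\eta$ and $X_2(t(s))=\vartheta(s)$. As long as $s$ and $s+e(s)$ lie in $[0,1]$, we have
$$v:=\gamma(X_1)+\gamma(X_2)=B+D,\qquad X_2'=\frac{\vartheta'(s)}{t'(s)}=\frac1{1+v^2}.$$
Thus $\delta_{X_1}+\delta_{X_2}$ is a solution with datum $\delta_\eta+\delta_2$. Peano's theorem continues it to all times, each atom stopping at $x=4$. For $\eta=0$, one solution of \eqref{eq_delay} is $e\equiv0$.

\begin{proof}[Proof of Theorem \ref{Thm_sharp}]
\textbf{Part i).} For $j\ge j_0$ let
$$h_j=\frac1{j\log^2j},\qquad s_j=\sum_{i\ge j}h_i,\qquad a_j=\Big(\frac{32}j\Big)^{1/2},$$
where $j_0\ge32$ is so large that $s_{j_0}\le\frac12$. Let $\Lambda(\theta)=\max(0,\min(\theta,1-\theta))$. For $s=s_{j+1}+\theta h_j$ with $0\le\theta\le1$, put
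$$U(s)=a_j\Lambda(\theta),\qquad B(s)=a_j\Lambda(4\theta),$$
and let $U=B=0$ elsewhere. For each $\alpha<\frac12$ we have $a_j\le C_\alpha h_j^\alpha$, so $U$ and $B$ are $\alpha$-H\"older.

Let $e_*>0$ solve $e_*'=(a_j/h_j)Be_*$ on each $[s_{j+1},s_j]$. Across this interval $\log e_*$ grows by $a_j^2/16=2/j$. Hence $e_*(s_j)\le e_*(s_{j_0})(j_0/j)^2$. It follows that $e_*$ extends to $0$ with $e_*(0)=e_*'(0)=0$. If $e_*(s_{j_0})$ is small, then also $e_*\le h_j/4$ on $[s_{j+1},s_j]$ for every $j$.

We claim that $e_*$ is a subsolution of \eqref{eq_delay}. Where $B=0$, we have $e_*'=0\le D^2$. Where $B>0$, we have $\theta<\frac14$, so both $s$ and $s+e_*(s)$ lie in the part of the interval on which $U$ increases. There $D=a_je_*/h_j$, and the right-hand side of \eqref{eq_delay} is at least $BD=e_*'$.

By the comparison theorem \cite[Chapter III, Theorem 4.1]{Hartman}, the maximal solution of \eqref{eq_delay} with $\eta=0$ satisfies $e\ge e_*>0$ for small $s>0$. Its second atom reaches $\vartheta(s)$ later than that of the solution $e\equiv0$. This gives two solutions with the same datum.

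\medskip\noindent\textbf{Part ii).} For $J\ge1$ define smooth functions $U,B$ with values in $[-1,1]$ by
$$U(s)=c\sum_{j=1}^J2^{-j/2}\sin(2^{j+2}\pi s),\qquad\frac{2B(s)}{1+B(s)^2}=c\sum_{j=1}^J2^{-j/2}\cos(2^{j+2}\pi s),\qquad c=\tfrac15 .$$
These are lacunary sums of the kind used in \cite{Young}. They are bounded in $C^{1/2}$ uniformly in $J$, and so is $B$, because the second sum is at most $\frac12$ in modulus. Linearizing \eqref{eq_delay} at $e\equiv0$ and using orthogonality, we find
$$\lim_{\eta\to0^+}\frac{e(1/2)}\eta=\exp\int_0^{1/2}\frac{2BU'}{1+B^2}\,ds=\exp(\pi c^2J).$$
The data $\delta_\eta+\delta_2$ and $\delta_0+\delta_2$ are at flat distance $\eta$. At time $t=t(1/2)$, which is less than $1$ for small $\eta$, the second atoms are at $\vartheta(1/2)$ and $\vartheta(t)$. The test function $\min(1,|x-\vartheta(1/2)|)$ shows that the solutions are then at distance at least $\frac12(e(1/2)-\eta)$. So the constant in \eqref{eq_main} is at least $\frac12(\exp(\pi c^2J)-1)$.

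\medskip\noindent\textbf{The order in $d$.} Let $g\equiv1$ and $\mu(0)=\delta_0$. Let $K_h=h\mathbb Z\cap\Omega$, where $1/h$ is an integer, so that $d(K_h,\Omega)=2h^{1/2}$. At time $1$ the solution on $\Omega$ is $\delta_1$. The solution on $K_h$ is the law of $\min(h\mathcal N,4)$, where $\mathcal N$ is a Poisson variable of mean $1/h$. Their flat distance is at least $\E\min(1,|h\mathcal N-1|)$. By the central limit theorem this exceeds a fixed multiple of $h^{1/2}$ for small $h$.
\end{proof}

\begin{remark}
The bound on the number of gaps can be removed by a limit. Suppose that $K$ is obtained by deleting countably many disjoint open intervals from $\Omega$, and let $K_j\supset K$ keep only the first $j$ of these gaps. The sequence $(K_j)$ is Cauchy for $d$. By \eqref{eq_main} the solutions on $K_j$ with a fixed datum on $\cS_K$ converge, and the limits again satisfy \eqref{eq_main}.
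\end{remark}

\begin{remark}
Theorems \ref{Thm_main} and \ref{Thm_sharp} decide the validity of \eqref{eq_main} for every $q$. They decide uniqueness for every $q\neq2$. We do not know whether solutions are unique for $q=2$.
\end{remark}

\section*{Appendix. Auxiliary estimates}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The following facts are immediate from the definitions. The norm $\|\cdot\|_{V^r}$ is nonincreasing in $r$ and submultiplicative. It does not grow under monotone changes of the argument, and it grows at most threefold when a function is continued by zero. For $r\ge2$,
\begin{equation}\label{eq_interp}
\|f\|_{V^r}\le\sup|f|+\big(2[f]_1\sup|f|\big)^{1/2}.
\end{equation}
The quantity $\|\omega\|_{*(s,t)}$ is at most $\int_s^t|\omega|$. It is continuous in $(s,t)$ and subadditive over adjacent intervals. On a subinterval it is at most three times its value on the whole interval.

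We use two classical results, with $q$ and $r$ as in Section \ref{Sec_proof}. The first is the Love--Young inequality \cite{Young}, see \cite[Chapter 3]{DN} for Banach spaces. If $h:[s,t]\to\B$ is the primitive of a bounded Bochner integrable function $h'$, and $F:[s,t]\to\B^*$, then
\begin{equation}\label{eq_young}
\Big|\int_s^t\langle F,h'\rangle\,d\tau\Big|\le C\|F\|_{V^r}[h]_q .
\end{equation}
The constant depends only on $q$ and $r$, and the case $q=1$, $r=\infty$ is trivial. The second is L\'epingle's inequality \cite{Lepingle}, which for $r=\infty$ is Doob's. A real martingale $(M_j)$ starting at $0$ satisfies, for $2<r\le\infty$,
\begin{equation}\label{eq_lepingle}
\E\|(M_j)\|_{V^r}^2\le C_r\sup_j\E M_j^2 .
\end{equation}

In the next two proofs we may assume that $h$ is smooth. Indeed, mollify $h$ and its control $H$ from the right. By Jensen's inequality the new $H$ controls the new $h$. Both converge boundedly at every point, by right-continuity.

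\begin{proposition}\label{Prop_shift}
Let $h:[0,\infty)\to\B$ have a control $H$. Let $S_0,S_1:[s,t]\to[0,\infty)$ be primitives of functions $S_i'\ge1/M$ with $\|S_i'\|_{V^r}\le C$. Put $S_\theta=(1-\theta)S_0+\theta S_1$. Then for $F:[s,t]\to\B^*$
$$\Big|\int_s^t\langle F,h(S_1)-h(S_0)\rangle\,d\tau\Big|\le C\|F\|_{V^r}\|S_1-S_0\|_{V^r}\Big(\int_0^1\big[H(S_\theta(t))-H(S_\theta(s))\big]d\theta\Big)^{1/q}.$$
\end{proposition}
\begin{proof}
We have
$$h(S_1)-h(S_0)=\int_0^1\frac{S_1-S_0}{S_\theta'}\,(h\circ S_\theta)'\,d\theta .$$
Moreover, $\|1/S_\theta'\|_{V^r}\le C$ and $[h\circ S_\theta]_q^q\le H(S_\theta(t))-H(S_\theta(s))$. Apply \eqref{eq_young} for each $\theta$, and then Jensen's inequality.
\end{proof}

\begin{proposition}\label{Prop_track}
Let $h:\R\to\B$ have a control with values in $[0,M]$, and let $A_0,A_1$ be tracks in $[\alpha,\beta]$. For $F:[0,\infty)\to\B^*$ with bounded support,
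$$\Big|\int_0^\infty\langle F,h(\xi_1)-h(\xi_0)\rangle\,ds\Big|\le C\|F\|_{V^r}\|A_1-A_0\|_{V^r[\alpha,\beta)}.$$
\end{proposition}
\begin{proof}
Write $h(\xi_1(s))-h(\xi_0(s))=\int_\alpha^\beta h'(x)(\one_{x<\xi_1(s)}-\one_{x<\xi_0(s)})\,dx$. For fixed $x$ we have $\one_{x<\xi_i(s)}=\one_{s>A_i(x)}$, except possibly at one value of $s$. By Fubini's theorem the integral equals $\int_\alpha^\beta\langle\tilde F,h'\rangle\,dx$, where
$$\tilde F(x)=\int_{A_1(x)}^{A_0(x)}F\,ds=\big(A_0(x)-A_1(x)\big)\int_0^1F\big((1-\theta)A_1(x)+\theta A_0(x)\big)\,d\theta .$$
The argument of $F$ in the last integral is monotone in $x$. Hence $\|\tilde F\|_{V^r}\le\|A_1-A_0\|_{V^r}\|F\|_{V^r}$, and \eqref{eq_young} applies.
\end{proof}

\begin{proposition}\label{Prop_prim}
If $\sigma$ is Lipschitz on $[s,t]$, then $\|\sigma\|_{V^r}\le|\sigma(s)|+5\|\sigma'\|_{*(s,t)}$.
\end{proposition}
\begin{proof}
Testing $\sigma'$ with a unit vector times $\one_{[s,\tau]}$ gives $\sup|\sigma-\sigma(s)|\le2\|\sigma'\|_{*(s,t)}$. This suffices for $r=\infty$. Otherwise, let $d_i$ be the increments of $\sigma$ over a partition. The conjugate exponent satisfies $r'\le r$, so
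$$\Big(\sum|d_i|^r\Big)^{1/r}\le\Big(\sum|d_i|^{r'}\Big)^{1/r'}=\sum c_i\cdot d_i$$
for some $c_i$ with $\sum|c_i|^r\le1$. The step function with values $c_i$ has $V^r$ norm at most $3$. So the last sum is at most $3\|\sigma'\|_{*(s,t)}$.
\end{proof}

\begin{proposition}\label{Prop_gron}
Let $\omega\in L^1(a,b)$, and let $W$ be nondecreasing on $[a,b]$. Suppose that
$$\|\omega\|_{*(s,t)}\le\eps+(W(t)-W(s))^{1/2}\|\omega\|_{*(a,t)}\qquad\text{for }a\le s<t\le b.$$
Then $\|\omega\|_{*(a,b)}\le2^{4(W(b)-W(a))+2}\eps$.
\end{proposition}
\begin{proof}
The norms are continuous in $s$ and $t$, so we may replace $W(t)-W(s)$ by $W(t^-)-W(s^+)$ in the hypothesis. Put $t_0=a$ and, as long as $t_i<b$,
$$t_{i+1}=\sup\{t\le b:W(t)\le W(t_i^+)+\tfrac14\}.$$
Then $t_{i+1}>t_i$ and $W(t_{i+1}^-)-W(t_i^+)\le\frac14$. If $t_{i+1}<b$, then $W(t_{i+1}^+)\ge W(t_i^+)+\frac14$. Hence $b$ is reached in at most $4(W(b)-W(a))+1$ steps. The numbers $N_i=\|\omega\|_{*(a,t_i)}$ satisfy $N_0=0$ and $N_{i+1}\le N_i+\eps+\frac12N_{i+1}$. Therefore $N_i\le(2^{i+1}-2)\eps$.
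\end{proof}

\end{document}
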